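\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bmu{\boldsymbol{\mu}}
\def\fc{\mathfrak{c}}
\def\fq{\mathfrak{q}}
\def\fa{\mathfrak{a}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\Sel{\mathrm{Sel}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\loc{\mathrm{loc}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\Avg}{Avg}
\DeclareMathOperator*{\Exp}{Exp}

\title[A Markov model for $6$-Selmer groups]
{A Markov model for $6$-Selmer groups \\ in families of quadratic twists}
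\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the joint distribution of the $2$-Selmer and $3$-Selmer ranks of the
quadratic twists of an elliptic curve over $\Q$. For every $\epsilon>0$ we
exhibit large finite sets of curves such that, for all large $X$ and for most
curves in the set, the twists by $|d|\le X$ have $6$-Selmer groups distributed
within $\epsilon$ of the law of Poonen--Rains and
Bhargava--Kane--Lenstra--Poonen--Rains. The result is unconditional. The
$3$-Selmer rank is governed by the Markov operator of Klagsbrun, Mazur and
Rubin, with the Davenport--Heilbronn theorem in the role of the Cebotarev
theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The distribution of $2$-Selmer ranks in a family of quadratic twists is now
well understood, through the work of Heath-Brown \cite{HB}, Swinnerton-Dyer
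\cite{SD}, Kane \cite{Ka}, Klagsbrun, Mazur and Rubin \cite{KMR}, and Smith
\cite{Sm1,Sm2}. All of this work starts from the isomorphism
$E^d[2]\cong E[2]$. When $p$ is odd the module $E^d[p]$ changes with $d$, and
the distribution of $\Sel_p(E^d)$ is a problem of the same type as the
Cohen--Lenstra conjecture at $p$. As far as we know, it has not been
determined, even approximately, for any odd $p$ and any elliptic curve over a
number field.

This article treats $p=3$, together with its interaction with $p=2$. Put
$$
c_r(p):=\prod_{j\ge1}(1+p^{-j})^{-1}\prod_{j=1}^r\frac{p}{p^j-1},\qquad
\Pi(a,b):=\begin{cases}\frac12\,c_a(2)\,c_b(3)&\text{if $a\equiv b\pmod 2$},\\
0&\text{otherwise.}\end{cases}
$$
In the models of Delaunay \cite{De}, Poonen and Rains \cite{PR}, and Bhargava,
Kane, Lenstra, Poonen and Rains \cite{BKLPR}, $\Pi(a,b)$ is the probability
that a $6$-Selmer group is isomorphic to $(\Z/2)^a\times(\Z/3)^b$. For an
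elliptic curve $E/\Q$, let $\Pi_{E,X}(a,b)$ be the proportion of all squarefree
integers $d$ with $|d|\le X$ such that
$$
\dim_{\F_2}\Sel_2(E^d)=a,\qquad \dim_{\F_3}\Sel_3(E^d)=b.
$$
We compare distributions in the $\ell^1$ norm $\|\cdot\|$.

\subsection*{The main result}
For $t\in\Q-\{1\}$ let $E_t$ be the Hesse cubic
$$
x^3+y^3+z^3=3txyz
$$
with origin $(1:-1:0)$. These are the elliptic curves over $\Q$ whose
$3$-torsion is $\Z/3\oplus\bmu_3$. Let $\cT(H)$ be the set of $t\in\Q-\{1\}$
of height at most $H$.

\begin{introthm}
\label{thmA}
For every $\epsilon>0$ there is a finite set $\Sigma$ of places of $\Q$ with
the following property. Let $D=D(H)$ be the product of the primes
$\ell\le3H^2$ not in $\Sigma$. Then
$$
\limsup_{H\to\infty}\;\limsup_{X\to\infty}\;
\frac{1}{|\cT(H)|}\sum_{t\in\cT(H)}\bigl\|\Pi_{E_t^D,X}-\Pi\bigr\|\le\epsilon.
$$
\end{introthm}

The inner limit is the one over twists, so the curves are held fixed while
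$d\to\infty$. The twists are ordered by size and none is omitted. In
particular we get a statement about individual curves.

\begin{introcor}
\label{corB}
For every $\epsilon>0$ there are elliptic curves $E/\Q$, with infinitely many
$j$-invariants, such that $\|\Pi_{E,X}-\Pi\|<\epsilon$ for a set of $X$ of
upper logarithmic density at least $1-\epsilon$.
\end{introcor}

For such $E$ and $X$, up to an error of $\epsilon$, a proportion
$c_0(3)/2=0.319\ldots$ of the twists have trivial $3$-Selmer group, and a
proportion $\Pi(0,0)=0.134\ldots$ have trivial $6$-Selmer group. Given their
common parity, the $2$-Selmer and $3$-Selmer ranks are nearly independent.

\subsection*{What is not proved}
We do not show that $\Pi_{E,X}$ converges for any single curve. Our curves
depend on $\epsilon$, and the small set of exceptional $t$ allowed by Theorem
\ref{thmA} may move with $X$. The method also needs $E[3]$ to be reducible,
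because our only source of information at $3$ is the count of cubic fields.

\subsection*{Earlier work}
The closest results over number fields concern first moments. Bhargava and
Shankar \cite{BS} found the average size of $\Sel_3$ over all elliptic curves.
Bhargava, Klagsbrun, Lemke Oliver and Shnidman found the average size of a
$3$-isogeny Selmer group in a family of quadratic twists \cite{BKLS1}, and in
\cite{BKLS2} they produced $3$-torsion in the Tate--Shafarevich groups of a
positive proportion of twists of curves with two independent $3$-isogenies.
Koymans and Smith \cite{KS} study the curves $E_t$ themselves as $t$ varies,
and show that the $3$-Selmer rank has a superexponentially small tail although
the mean of $|\Sel_3|$ is unbounded. Over function fields with large constant
field much more is known, by topological methods; see \cite{EL}.

\subsection*{Where does the Markov process come from?}
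In \cite{KMR} a step of the process adds a prime to $d$. That cannot work for
$p=3$, so our steps change the curve instead. For fixed $d$, all the groups
$\Sel_3(E_t^d)$ lie in the same cohomology group, and only the local conditions
depend on $t$. A prime $\ell\ge5$ at which the twist is ramified carries no
local cohomology. Twisting by $D$ therefore hides the bad primes outside
$\Sigma$, and leaves a finite set of local conditions that vary independently
with $t$. (Comparing congruent curves through their local conditions is the
idea behind the Selmer companions of Mazur and Rubin \cite{MR}.)

Changing the condition at a prime $q\equiv2\pmod3$ moves the rank by $\pm1$,
according as the Selmer group does or does not vanish at $q$. The Cebotarev
theorem is of no use here, since $q$ is fixed and $d\to\infty$. But the
Davenport--Heilbronn theorem says that the splitting types of different primes
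in a cubic field are uncorrelated. Bessel's inequality then gives the expected
transition probabilities for most $q$. Such a prime sees only one of the two
summands of $E_t^d[3]$, so we first use primes $\ell\equiv1\pmod3$ to ensure
that every nonzero Selmer class has nonzero components in both.

\subsection*{Why are the primes $2$ and $3$ independent?}
Once the large bad primes are hidden, a great many curves $E_t$ have the same
function $d\mapsto\dim\Sel_3(E_t^d)$. Their $2$-division fields are unrelated,
and we prove that their $2$-Selmer ranks are pairwise independent. A single
function can be correlated with only a few members of a pairwise independent
family.

\subsection*{The layout of the paper}
Part 1 contains no elliptic curves. In \S\ref{op} we record what we need about
the Markov operator, and in \S\ref{dh} we put the Davenport--Heilbronn theorem
in cohomological form. In Part 2, \S\ref{loc} computes the local conditions of
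$E_t$, \S\ref{step} analyzes one step of the process, and \S\ref{gov} iterates
it. The prime $2$ is treated in \S\ref{two}, and Theorem \ref{thmA} and
Corollary \ref{corB} are proved in \S\ref{dens}.

\part{Markov operators and first moments}

\section{The Lagrangian operator}
\label{op}

Fix a prime $p$. In this section a distribution is a probability measure on
$\Z_{\ge0}$, and $\delta_r$ is the point mass at $r$.

\begin{defn}
The mod $p$ Lagrangian operator of \cite{KMR} is the linear map with
$$
M_p\delta_r=(1-p^{-r})\delta_{r-1}+p^{-r}\delta_{r+1}.
$$
Let $\bE_p^+$ and $\bE_p^-$ be the restrictions of $r\mapsto c_r(p)$ to even
and to odd $r$. If $\mu$ is a distribution with mass $\rho$ on the odd
integers, put
$$
\Delta_p(\mu):=\|\mu-(1-\rho)\bE_p^+-\rho\,\bE_p^-\|,\qquad
m_p(\mu):=\sum_r p^r\mu(r)\in[1,\infty].
$$
\end{defn}

By \cite[Lemma 2.3 and Proposition 2.4]{KMR}, the $\bE_p^\pm$ are
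distributions, $M_p$ interchanges them, and $\Delta_p(M_p^k\mu)\to0$ for every
distribution $\mu$. Clearly $M_p$ does not increase norms, $\Delta_p$ is
convex, and $|\Delta_p(\mu)-\Delta_p(\nu)|\le2\|\mu-\nu\|$.

\begin{lem}
\label{mix}
\begin{enumerate}
\item
$m_p(M_p\mu)-(p+1)=\bigl(m_p(\mu)-(p+1)\bigr)/p$, and $m_p(\bE_p^\pm)=p+1$.
\item
For every $B$, the quantity $\sum_r\mu(r)\Delta_p(M_p^k\delta_r)$, and hence
also $\Delta_p(M_p^k\mu)$, tends to $0$ as $k\to\infty$, uniformly over $\mu$
with $m_p(\mu)\le B$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $m_p(M_p\delta_r)=p^{r-1}+p-p^{-1}$, which gives the first formula.
The second follows because $m_p(\bE_p^\pm)$ is finite and $M_p^2$ fixes
$\bE_p^\pm$. In (2), the terms with $r>r_0$ contribute at most $2Bp^{-r_0}$,
and each of the other terms tends to $0$.
\end{proof}

\section{Averages over classes of twists}
\label{dh}

Throughout, $S$ is a finite set of places of $\Q$ containing $\infty$, $2$ and
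$3$. For a nonzero integer $d$, let $\chi_d$ be the character of
$\Q(\sqrt d)/\Q$ and let $W_d:=\F_3(\chi_d)$. Thus $W_{-3}=\bmu_3$.

\begin{defn}
A {\em class} on $S$ is an element
$\fc\in\prod_{v\in S}\Q_v^\times/(\Q_v^\times)^2$. We write $\fc(X)$ for the
set of squarefree $d$ with $|d|\le X$ and image $\fc$. We say that $\fc$ is
split, inert or ramified at $\ell\in S$ if the fields $\Q(\sqrt d)$,
$d\in\fc(X)$, are.
\end{defn}

Every class has positive density among the squarefree integers. A {\em random
class} is one chosen according to these densities. Its components are
independent and its sign is uniform. At an odd prime $\ell$ it is ramified with
probability $1/(\ell+1)$, and split or inert with equal probabilities.

If $e$ is an integer whose prime factors lie in $S$, then taking the squarefree
part of $ed$ gives a bijection
\begin{equation}
\label{scale}
\fc(X)\longrightarrow(e\fc)(\kappa X),
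\end{equation}
where $\kappa$ depends only on $e$ and on the components of $\fc$ at the primes
dividing $e$.

\begin{defn}
Fix a class $\fc$ on $S$ and $e\in\{1,-3\}$. For $v\in S$ the group
$H^1(\Q_v,W_{ed})$ is the same for all $d$ in $\fc$. Given subspaces
$J_v\subset H^1(\Q_v,W_{ed})$ for $v\in S$, let $\Sel_J(W_{ed})$ be the group
of $x\in H^1(\Q,W_{ed})$ that are unramified outside $S$ and satisfy
$\loc_vx\in J_v$ for $v\in S$. Put
$$
u(J):=\sum_{v\in S}\bigl(\dim J_v-\dim H^0(\Q_v,W_{ed})\bigr).
$$
\end{defn}

A prime at which $J_v$ is the unramified subspace contributes $0$ to $u(J)$.
The next result is the theorem of Davenport and Heilbronn \cite{DH} with local
conditions; compare \cite{BKLS1}.

\begin{prop}
\label{first}
$\displaystyle\lim_{X\to\infty}\Avg_{d\in\fc(X)}
\bigl(|\Sel_J(W_{ed})|-1\bigr)=3^{u(J)}$.
\end{prop}

\begin{proof}
By \eqref{scale} we may take $e=1$. Within $\fc$, ordering by $|d|$ is the same
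as ordering by the prime-to-$S$ part $d^*$ of $|d|$. Put
$$
\gamma:=\prod_{\ell\in S}(1-\ell^{-1})\prod_{\ell\notin S}(1-\ell^{-2}).
$$
The number of $d$ in $\fc$ with $d^*\le Y$ is asymptotic to $2^{-|S|}\gamma Y$.

Over $k=\Q$ or $\Q_v$, the orbits of $\pm1$ on $H^1(k,W_d)$ correspond to the
\'etale cubic $k$-algebras whose discriminant is $d$ modulo squares. The
algebra attached to $x$ has $|H^0(k,W_d)|$ automorphisms if $x\ne0$, and twice
as many if $x=0$. It is a field exactly when $x\neq0$. A global class is
unramified at $\ell\notin S$ exactly when its algebra is not totally ramified
there.

Fix a cubic algebra $K_v$ of discriminant $\fc_v$ for each $v\in S$. By
\cite[Theorem 8]{BST}, the number of cubic fields with these completions, with
no totally ramified prime outside $S$, and with $d^*\le Y$, is asymptotic to
$$
\frac{\gamma Y}{2}\prod_{v\in S}\frac1{|\Aut(K_v)|}.
$$
The sum of $1/|\Aut(K_v)|$ over the algebras coming from $J_v$ is
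$|J_v|/(2|H^0(\Q_v,W_d)|)$. Each field accounts for two nonzero Selmer classes,
and the proposition follows.
\end{proof}

\begin{cor}
\label{orth}
Let $P\subset S$ be a set of primes $q\ge5$ at which $\chi_{ed}$ is trivial and
$J_q$ is the unramified subspace. Put $\lambda_q(x):=2$ if $\loc_qx=0$, and
$\lambda_q(x):=-1$ otherwise. Then for $q,q'\in P$,
$$
\lim_{X\to\infty}\Avg_{d\in\fc(X)}\sum_{0\ne x\in\Sel_J(W_{ed})}
\lambda_q(x)\lambda_{q'}(x)=
\begin{cases}2\cdot3^{u(J)}&\text{if $q=q'$},\\0&\text{if $q\ne q'$}.\end{cases}
$$
\end{cor}

\begin{proof}
Replacing $J_q$ by $0$ lowers $u(J)$ by one. Expand
$\lambda_q=3\cdot\one[\loc_qx=0]-1$ and apply Proposition \ref{first} to each
term.
\end{proof}

\part{Application to Selmer ranks}

\section{Local conditions in the Hesse pencil}
\label{loc}

The group $E_t[3]$ consists of the nine base points of the pencil, so for every
$t$ we have an identification
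$$
E_t^d[3]=T_d:=W_d\oplus W_{-3d}.
$$
The Weil pairing induces the local Tate pairing on $H^1(\Q_v,T_d)$. It is
symmetric, nondegenerate, and independent of $t$. We call a subspace
{\em Lagrangian} if it is its own orthogonal complement. The Kummer image of
$E_t^d(\Q_v)$ is Lagrangian, and so is the unramified subspace at a prime
$\ell\ge5$ \cite[Chapter I]{Mi}. By the local Euler characteristic formula,
every Lagrangian has dimension at most $2$.

Let $\omega$ be a primitive cube root of unity. The {\em cusps} are the points
$c=\infty,1,\omega,\omega^2$ of $\bP^1$. The fiber over $c$ is a triangle. Let
$C_c\subset T_1$ be the set of base points on the side through the origin. This
side is $z=0$ if $c=\infty$, and $x+y+cz=0$ otherwise. Thus $C_\infty=W_{-3}$
and $C_1=W_1$, while $C_\omega$ and $C_{\omega^2}$ are the other two lines of
$T_1$. The last two cusps are rational over $\F_\ell$ only when
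$\ell\equiv1\pmod3$.

\begin{defn}
For a prime $\ell\ge5$ and $\tau\in\bP^1(\F_\ell)$, let
$L_\ell(\tau)\subset H^1(\Q_\ell,T_d)$ be $H^1(\Q_\ell,C_\tau\otimes\chi_d)$ if
$\tau$ is a cusp, and the unramified subspace otherwise.
\end{defn}

\begin{lem}
\label{kummer}
Suppose $\ell\ge5$ and $d$ is squarefree.
\begin{enumerate}
\item
If $\ell\mid d$ then $H^1(\Q_\ell,T_d)=0$.
\item
The Kummer image of $E_t^d(\Q_\ell)$ is $L_\ell(t\bmod\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\mid d$ then inertia acts on $T_d$ through $\pm1$, nontrivially. So
$H^0$ and $H^2$ vanish, and hence so does $H^1$. For (2) we may therefore
assume $\ell\nmid d$. If $t\bmod\ell$ is not a cusp then the reduction is good,
and the claim is standard.

Suppose $t$ reduces to the cusp $c$, and let $k/\Q_\ell$ be the unramified
quadratic extension. Over $k$ we have $E_t^d\cong E_t$, and this is a Tate
curve. Its subgroup $\bmu_3$ is the $3$-torsion of the identity component,
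which is $C_c$. All of $E_t[3]$ is rational over $k$, so the Tate parameter is
a cube. Hence $E_t(k)/3E_t(k)=k^\times/(k^\times)^3$, with Kummer image
$H^1(k,C_c)$. Since $[k:\Q_\ell]$ is prime to $3$, we obtain (2) by taking
Galois invariants.
\end{proof}

\begin{defn}
A {\em Selmer structure} $L$ for a class $\fc$ on $S$ is a choice of a
Lagrangian $L_v\subset H^1(\Q_v,T_d)$ for each $v\in S$. For $d$ in $\fc$, let
$V_L(d)$ be the group of elements of $H^1(\Q,T_d)$ that lie in $L_v$ for
$v\in S$ and are unramified outside $S$. Let $\mu_L=\mu_{L,X}$ be the
distribution of $\dim V_L(d)$ for $d\in\fc(X)$.

Put $L_v^1:=L_v\cap H^1(\Q_v,W_d)$ and $L_v^2:=L_v\cap H^1(\Q_v,W_{-3d})$. We
say that $d$ is {\em clean} for $L$ if
$$
\Sel_{L^1}(W_d)=\Sel_{L^2}(W_{-3d})=0.
$$
Equivalently, $V_L(d)$ projects injectively to each of $H^1(\Q,W_d)$ and
$H^1(\Q,W_{-3d})$. Let $\theta_L=\theta_{L,X}$ be the proportion of
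$d\in\fc(X)$ that are not clean.
\end{defn}

\begin{lem}
\label{clean}
\begin{enumerate}
\item
$\limsup_{X\to\infty}\theta_L\le3^{u(L^1)}+3^{u(L^2)}$.
\item
If $d$ is clean, then
$\dim V_L(d)\le2\,|\{v\in S:L_v\ne L_v^1\oplus L_v^2\}|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Proposition \ref{first}. For (2), the kernel of
$V_L(d)\to\bigoplus_{v\in S}L_v/(L_v^1\oplus L_v^2)$ is
$\Sel_{L^1}(W_d)\oplus\Sel_{L^2}(W_{-3d})$.
\end{proof}

Suppose that $q\equiv2\pmod3$ is odd and that $\fc$ is unramified at $q$. Over
$\Q_q$ one summand of $T_d$ is $\F_3$ and the other is $\bmu_3$. So
$H^1(\Q_q,T_d)$ is a hyperbolic plane, and it has exactly two Lagrangians: the
unramified line $H^1(\Q_q,\F_3)$ and the {\em ramified line}
$H^1(\Q_q,\bmu_3)$.

The following table lists all the cases in which $L_\ell(\tau)$ is not the
unramified subspace, with the contributions of $\ell$ to $u(L^1)$ and $u(L^2)$.
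It follows directly from the definitions.
\begin{equation}
\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c||c|c|l|}
\hline
\ell\bmod3&\fc_\ell&\tau&u(L^1)&u(L^2)&\text{name}\\
\hline\hline
1&\text{split}&1&+1&-1&\\
1&\text{split}&\infty&-1&+1&\\
1&\text{split}&\omega,\ \omega^2&-1&-1&\text{mixing}\\
\hline
2&\text{split}&\infty&-1&+1&\text{active}\\
2&\text{inert}&1&+1&-1&\text{active}\\
\hline
\end{array}
\end{equation}
At an active prime, $L_\ell(\tau)$ is the ramified line. Only at a mixing prime
is $L_\ell\ne L_\ell^1\oplus L_\ell^2$.

\section{Changing one local condition}
\label{step}

Fix a class $\fc$ on $S$, a subset $S'\subset S$ containing $\infty,2,3$, and a
Selmer structure $L$ that is unramified at the primes of $S-S'$. Let
$P\subset S-S'$ be a set of primes $q\equiv2\pmod3$ at which $\fc$ is
unramified. For $q\in P$, let $L[q]$ be obtained from $L$ by replacing $L_q$ by
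the ramified line.

\begin{prop}
\label{onestep}
There are numbers $\eta(q)=\eta_X(q)\ge0$ such that
$$
\|\mu_{L[q]}-M_3\mu_L\|\le2\theta_L+\eta(q)\quad\text{for all $q\in P$},\qquad
\limsup_{X\to\infty}\sum_{q\in P}\eta(q)^2\le3^{|S'|+2}.
$$
\end{prop}

The point is that the last bound does not depend on $P$.

\begin{proof}
Write $r(d):=\dim V_L(d)$. We first argue as in \cite[Proposition 7.1]{KMR}.
By Poitou--Tate duality, the group obtained from $V_L(d)$ by dropping the
condition at $q$ has Lagrangian image in $H^1(\Q_q,T_d)$. If this image is the
unramified line, then $\loc_qV_L(d)\ne0$ and $\dim V_{L[q]}(d)=r(d)-1$. If it
is the ramified line, then $\loc_qV_L(d)=0$ and $\dim V_{L[q]}(d)=r(d)+1$.
Hence
\begin{equation}
\label{diff}
\mu_{L[q]}-M_3\mu_L=\Avg_{d\in\fc(X)}
\bigl(\one[\loc_qV_L(d)=0]-3^{-r(d)}\bigr)(\delta_{r(d)+1}-\delta_{r(d)-1}),
\end{equation}
where the terms with $r(d)=0$ vanish. The $d$ that are not clean contribute at
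most $2\theta_L$ to the norm.

Let $P^+$ be the set of $q\in P$ at which $\fc$ is split. Let $J$ be the system
of conditions on $W_d$ that is unrestricted on $S'$ and unramified on $S-S'$.
The places $\infty$ and $3$ contribute at most $0$ and $2$ to $u(J)$, and every
other place of $S'$ contributes at most $1$. So $u(J)\le|S'|$. Consider the
finite measure space
$$
\Omega:=\{(d,x):d\in\fc(X),\ 0\ne x\in\Sel_J(W_d)\}
$$
in which every point has mass $1/|\fc(X)|$. By Corollary \ref{orth}, the Gram
matrix of the functions $\lambda_q\in L^2(\Omega)$, $q\in P^+$, tends to
$2\cdot3^{u(J)}$ times the identity. Therefore, uniformly for
$g\in L^2(\Omega)$,
\begin{equation}
\label{bessel}
\sum_{q\in P^+}\langle g,\lambda_q\rangle^2
\le\bigl(2\cdot3^{|S'|}+o(1)\bigr)\langle g,g\rangle.
\end{equation}

Suppose $d$ is clean, and let $U(d)\subset\Sel_J(W_d)$ be the projection of
$V_L(d)$. It has dimension $r(d)$. For $q\in P^+$ the unramified line is
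$H^1(\Q_q,W_d)$, so $\loc_qV_L(d)=0$ if and only if $\loc_qU(d)=0$. The sum of
$\lambda_q$ over $U(d)$ is $2\cdot3^{r(d)}$ in that case, and $0$ otherwise.
Removing the term $x=0$ gives
$$
\one[\loc_qV_L(d)=0]-3^{-r(d)}
=\tfrac12\,3^{-r(d)}\sum_{0\ne x\in U(d)}\lambda_q(x).
$$
For $r\ge1$ define $g_r\in L^2(\Omega)$ by $g_r(d,x):=3^{-r}$ if $d$ is clean,
$r(d)=r$ and $x\in U(d)$, and $g_r(d,x):=0$ otherwise. Then $g_r$ does not
depend on $q$, and $\langle g_r,g_r\rangle\le3^{-r}$. The clean $d$ contribute
at most
$$
\eta(q):=\sum_{r\ge1}|\langle g_r,\lambda_q\rangle|
$$
to the norm of \eqref{diff}. By \eqref{bessel} and Minkowski's inequality,
$$
\limsup_{X\to\infty}\sum_{q\in P^+}\eta(q)^2
\le2\cdot3^{|S'|}\Bigl(\sum_{r\ge1}3^{-r/2}\Bigr)^2<4\cdot3^{|S'|}.
$$
The primes at which $\fc$ is inert are treated in the same way, with $W_{-3d}$
in place of $W_d$.
\end{proof}

\section{The governing operator for $3$-Selmer ranks}
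\label{gov}

Fix $y\ge3$, and let $\Sigma_0$ consist of $\infty$ and the primes up to $y$.

\begin{defn}
Suppose $\Sigma_0\subset\Sigma\subset S$ and $\fc$ is a class on $S$. A
{\em pattern} is a pair $(\Lambda,\tau)$, where $\Lambda$ is a choice of a
Lagrangian at each $v\in\Sigma_0$, and
$\tau\in\prod_{\ell\in\Sigma-\Sigma_0}\bP^1(\F_\ell)$. It defines a Selmer
structure $L(\Lambda,\tau)$, given by $\Lambda$ on $\Sigma_0$, by
$L_\ell(\tau_\ell)$ on $\Sigma-\Sigma_0$, and by the unramified subspaces on
$S-\Sigma$.
\end{defn}

\begin{thm}
\label{three}
For every $\epsilon>0$ there is a finite set $\Sigma\supset\Sigma_0$ with the
following property. Let $S\supset\Sigma$, and fix the components of $\fc$ on
$S-\Sigma$ arbitrarily. Let the restriction of $\fc$ to $\Sigma$ be a random
class, and let $\tau$ be uniformly distributed and independent of $\fc$. Then
$$
\limsup_{X\to\infty}\;\Exp_{\fc,\tau}\;\max_\Lambda\,
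\Delta_3(\mu_{L(\Lambda,\tau),X})\le\epsilon.
$$
\end{thm}

\begin{proof}
Let $m$ be a large integer and $N:=m^7$. Choose a finite set $R$ of primes
$\ell\equiv1\pmod3$, all larger than $y$, with
$$
m^2\le\sum_{\ell\in R}\frac{\ell}{(\ell+1)^2}\le m^2+1.
$$
Put $S_0:=\Sigma_0\cup R$. For $1\le i\le N$ choose, in order, a finite set
$P_i$ of primes $q\equiv2\pmod3$ outside $S_{i-1}$ such that
\begin{equation}
\label{fan}
m^{-4}\le\sum_{q\in P_i}\frac1{q+1}\le2m^{-4},\qquad
\sum_{q\in P_i}\frac1{q^2}\le3^{-|S_{i-1}|-2}\,m^{-16},
\end{equation}
and put $S_i:=S_{i-1}\cup P_i$. These choices are possible because $\sum1/q$
diverges in both residue classes while $\sum1/q^2$ converges. (The sets $P_i$
play the role of the fans of \cite{KMR}.) Let $\Sigma:=S_N$.

The number of choices of $\Lambda$ is bounded in terms of $y$, and a maximum is
at most a sum. So we may fix $\Lambda$ and the components of $\fc$ on
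$\Sigma_0$. It suffices to bound
$\limsup_X\Exp\Delta_3(\mu_{L(\Lambda,\tau)})$ by a function of $m$ and $y$
alone that tends to $0$ as $m\to\infty$.

Let $L(i)$ be the Selmer structure that agrees with $L(\Lambda,\tau)$ on $S_i$
and is unramified elsewhere. Write $\mu_i:=\mu_{L(i)}$ and
$\theta_i:=\theta_{L(i)}$. Call $(\fc,\tau)$ {\em typical} if
\begin{itemize}
\item[(a)] each $P_i$ contains at most one active prime,
\item[(b)] the total number $n$ of active primes is at least $m^3/2$,
\item[(c)] there are at most $2m^2$ mixing primes, and
\item[(d)] $u(L(i)^j)\le-m^2/2$ for $0\le i\le N$ and $j=1,2$.
\end{itemize}

\medskip\noindent
{\em Step 1: $(\fc,\tau)$ is typical with probability $1-O(1/m)$.}
The pairs $(\fc_\ell,\tau_\ell)$ are independent. A prime $q\in P_i$ is active
with probability $q/(q+1)^2$, and a prime $\ell\in R$ is mixing with
probability $\ell/(\ell+1)^2$. So (a) fails with probability at most
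$4Nm^{-8}=4/m$. The expected number of active primes lies between $5m^3/6$ and
$2m^3$, and Chebyshev's inequality gives (b) and (c).

By \eqref{table}, the contribution of $R$ to $u(L(i)^j)$ has mean at most
$-m^2$ and variance $O(m^2)$. The contributions of $P_1,\dots,P_N$ are
independent, with mean $0$ and total variance at most $2m^3$. The contribution
of $\Sigma_0$ is bounded in terms of $y$. Chebyshev's inequality and
Kolmogorov's maximal inequality now give (d), once $m$ is large in terms of
$y$.

For typical $(\fc,\tau)$, Lemma \ref{clean}(1) shows that
\begin{equation}
\label{theta}
\limsup_{X\to\infty}\theta_i\le2\cdot3^{-m^2/2}\qquad(0\le i\le N).
\end{equation}

\medskip\noindent
{\em Step 2: $\mu_N$ is close to $M_3^n\mu_0$.}
Apply Proposition \ref{onestep} to $L(i-1)$, with $S'=S_{i-1}$ and with $P$ the
set of primes of $P_i$ at which $\fc$ is unramified. Call the resulting numbers
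$\eta_i(q)$. Suppose $(\fc,\tau)$ is typical. If $P_i$ contains no active prime
then $L(i)=L(i-1)$, and if $q\in P_i$ is active then $L(i)=L(i-1)[q]$. Since
$M_3$ does not increase norms,
$$
\|\mu_N-M_3^n\mu_0\|\le\sum_{i=1}^N
\Bigl(2\theta_{i-1}+\sum_{\text{$q\in P_i$ active}}\eta_i(q)\Bigr).
$$
The numbers $\eta_i(q)$ depend only on $\fc$ and on the components of $\tau$ in
$S_{i-1}$. Given these, $q\in P$ is active with probability $1/(q+1)$. By
Cauchy--Schwarz and \eqref{fan},
$$
\limsup_{X\to\infty}\sum_{q\in P}\frac{\eta_i(q)}{q+1}\le m^{-8}.
$$
There are only finitely many pairs $(\fc,\tau)$. Using \eqref{theta} and Step 1
we conclude that
$$
\limsup_{X\to\infty}\Exp_{\fc,\tau}\|\mu_N-M_3^n\mu_0\|=O(1/m).
$$

\medskip\noindent
{\em Step 3: $M_3^n\mu_0$ is close to equilibrium.}
Suppose $(\fc,\tau)$ is typical. By (c) and Lemma \ref{clean}(2), every $d$
that is clean for $L(0)$ has $\dim V_{L(0)}(d)\le4m^2+2|\Sigma_0|\le5m^2$. So
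$\mu_0$ is within $2\theta_0$ of a distribution $\nu$ supported on $[0,5m^2]$.
By Lemma \ref{mix}(1) we have $m_3(M_3^{5m^2}\nu)\le5$. By (b), at least
$m^3/2-5m^2$ further steps remain. Lemma \ref{mix}(2) now shows that
$\Delta_3(M_3^n\nu)$ is bounded by a function of $m$ that tends to $0$.
Together with \eqref{theta} and Steps 1 and 2, this proves the theorem.
\end{proof}

\section{The $2$-Selmer ranks of two curves}
\label{two}

Let $E/\Q$ be an elliptic curve, and let $\fc$ be a class on a set $S$
containing the primes of bad reduction. The local root number of $E^d$ at
$\ell\notin S$ is $(\frac{-1}{\ell})$ if $\ell\mid d$, and $1$ otherwise. It
follows that the global root number of $E^d$ takes a constant value $w(E,\fc)$
on $\fc$, and that changing the real component of $\fc$ changes this value. By
the $p$-parity theorem \cite{DD} and the Cassels--Tate pairing,
\begin{equation}
\label{parity}
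(-1)^{\dim\Sel_p(E^d)}=w(E,\fc)\qquad\text{whenever $E^d(\Q)[p]=0$}.
\end{equation}

\begin{thm}[Smith {\cite[Theorem 2.14 and \S3.1]{Sm2}}]
\label{smith}
If $\Gal(\Q(E[2])/\Q)\cong S_3$, then the distribution of $\dim\Sel_2(E^d)$ on
$\fc(X)$ tends to $\bE_2^{w(E,\fc)}$ as $X\to\infty$.
\end{thm}

We need a version for two curves. For the rest of this section, fix $E$ and
$E'$ such that $F:=\Q(E[2],E'[2])$ has Galois group $S_3\times S_3$, and a
class $\fc$ on a set $S$ containing the bad primes of both.

\begin{prop}
\label{pair}
The distribution of $(\dim\Sel_2(E^d),\dim\Sel_2(E'^d))$ on $\fc(X)$ tends to
$\bE_2^{w(E,\fc)}\otimes\bE_2^{w(E',\fc)}$ as $X\to\infty$.
\end{prop}

We will run the process of \cite{KMR} for $E$ using primes that are invisible
to $E'$, after cutting $\fc(X)$ into product sets as in \cite{Sm2}.

Call a prime $q\notin S$ {\em special} if its Frobenius has order $2$ on $E[2]$
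and order $3$ on $E'[2]$. Then $H^1(\Q_q,E'[2])=0$. Let $K$ be a cubic subfield
of $\Q(E[2])$, and for special $q$ let $\fq$ be the unique prime of $K$ of
degree one above $q$.

Put $\cL:=\log X$. Cover $(\exp(\cL^{1/2}),\exp(\cL^{3/4})]$ by consecutive
intervals of the form $(Q,Q(1+1/\cL)]$. A {\em block} is the set $I$ of special
primes in one of these intervals. There are at most $\cL^2$ blocks, and
$|I|\gg Q/\cL^2$ by the Cebotarev theorem with its classical error term.

\begin{lem}
\label{linnik}
All but $o(X)$ integers $d$ with $|d|\le X$ have the following property. If
$\psi$ is a quadratic Hecke character of $K$ that is nontrivial on
$\Gal(\bar\Q/F)$, and unramified outside $S$ and the primes dividing $d$, then
for every block $I$
\begin{equation}
\label{cancel}
\Bigl|\sum_{q\in I}\psi(\fq)\Bigr|\le\cL^{-4}|I|.
\end{equation}
\end{lem}

\begin{proof}
We use Linnik's device of applying the large sieve to a power of the sum. Let
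$f(\psi)$ be the product of the rational primes outside $S$ above which $\psi$
ramifies. The conductor of $\psi$ has norm $O(f(\psi)^3)$. So the large sieve
over $K$ \cite{Hu} gives, for $Z\ge Y^6$ and arbitrary coefficients $b_\fa$,
$$
\sum_{f(\psi)\le Y}\Bigl|\sum_{\mathbf N\fa\le Z}b_\fa\psi(\fa)\Bigr|^2
\ll Z\sum_\fa|b_\fa|^2.
$$
Call a quadratic character {\em exceptional} if it is nontrivial on
$\Gal(\bar\Q/F)$ and \eqref{cancel} fails for some block. Suppose
$2\le Y\le X$, let $I$ be a block in $(Q,2Q]$, and put
$k:=\lceil6\log Y/\log Q\rceil$. Applying the large sieve to
$(\sum_{q\in I}\psi(\fq))^k$, we find that the number of $\psi$ with
$f(\psi)\le Y$ violating \eqref{cancel} for $I$ is
$$
\ll\frac{(2Q)^k\,k!\,|I|^k}{(\cL^{-4}|I|)^{2k}}\le\cL^{11k}\le\cL^{11}Y^{1/2}
$$
for large $X$. So there are $O(\cL^{13}Y^{1/2})$ exceptional characters with
$f(\psi)\le Y$.

There are none with $f(\psi)\le\cL^{30}$. Indeed, let $\sigma\in\Gal(F/K)$ be a
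Frobenius element of a special prime. Up to an error $O(Q^{1/2})$, the sum in
\eqref{cancel} is a fixed linear combination of sums over primes of $F^\sigma$
of the Hecke characters $(\psi\circ\mathbf N_{F^\sigma/K})\varphi$, where
$\varphi$ runs over the characters of $\Gal(F/F^\sigma)$. These characters are
nontrivial, and their conductors are bounded by a fixed power of $\log Q$. So
the Siegel--Walfisz theorem for $F^\sigma$ \cite{Go} gives \eqref{cancel}.

By dyadic summation, the sum of $1/f(\psi)$ over the exceptional $\psi$ with
$f(\psi)\le X$ is $O(\cL^{-2})$. Hence only $o(X)$ integers $|d|\le X$ are
divisible by one of these $f(\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
Write $r(d)$ and $r'(d)$ for the two ranks, and fix $n\ge1$. All but $o(X)$ of
the $d\in\fc(X)$ have at most $2\log\cL$ prime factors, of which at least $n$
lie in blocks and no two lie in the same block. For such $d$ write
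$d=d_0q_1\cdots q_n$, where $q_1<\dots<q_n$ are the smallest prime factors
lying in blocks. Let $I_i$ be the block of $q_i$. Let $B_i$ be the set of
$q\in I_i$ such that $q/q_i$ is a square in $\Q_v$ for every $v\in S$ and every
$v\mid d_0$. The {\em box} of $d$ is $d_0B_1\cdots B_n$. Distinct boxes are
disjoint, and all their elements are in the class $\fc$.

We discard the boxes that contain an element of absolute value larger than $X$,
and those with $|B_i|<\cL^{-2}|I_i|$ for some $i$. The first kind contain only
integers with $|d|>X(1+1/\cL)^{-n}$. For the second kind, note that given $d_0$
each $I_i$ is divided into $O(\cL^{3/2})$ sets $B_i$. So we lose only $o(X)$
integers.

Within a box, the local conditions for $E^d$ and $E'^d$ at $v\in S$ and at
$v\mid d_0$ are constant. In particular $r'$ is constant. The condition for
$E^d$ at $q_i$ is the unique ramified Lagrangian of $H^1(\Q_{q_i},E[2])$, in
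the sense of \cite[Definition 5.12 and Proposition 6.4]{KMR}. For
$0\le i\le n$ let $V_i\subset H^1(\Q,E[2])$ be defined by the local conditions
of $E^d$, except that the unramified condition is used at $q_{i+1},\dots,q_n$.
It depends only on the box and on $q_1,\dots,q_i$. Put $r_i:=\dim V_i$, so that
$r_n=r$. By \cite[Proposition 7.1]{KMR}, $r_i=r_{i-1}+1$ if
$\loc_{q_i}V_{i-1}=0$, and $r_i=r_{i-1}-1$ otherwise.

Identify $H^1(\Q,E[2])$ with the group of elements of square norm in
$K^\times/(K^\times)^2$, and write $\psi_x$ for the character of
$K(\sqrt x)/K$. If $x$ is unramified at a special prime $q$, then $\loc_qx=0$
if and only if $\psi_x(\fq)=1$. By quadratic reciprocity, the indicator
function of $B_i$ in $I_i$ is an average of functions $\pm\psi_e(\fq)$, where
$e$ is a rational integer composed of primes in $S$ and primes dividing $d_0$.

If $x\ne0$, then $\psi_{ex}$ is nontrivial on $\Gal(\bar\Q/F)$. For otherwise
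$ex$ and its conjugates would be squares in $F$. Taking the norm shows that $e$
would be a square in $F$, and then so would $x$ and its conjugates. But
$H^1(F/\Q,E[2])=0$, because $\Gal(F/\Q)$ has a normal subgroup of order $3$
with no nonzero fixed vector in $E[2]$.

Now fix a box and $q_1,\dots,q_{i-1}$, and suppose they can be completed to an
integer with the property of Lemma \ref{linnik}. This excludes only $o(X)$
integers $d$. For every nonzero $x\in V_{i-1}$, the average of $\psi_x(\fq)$
over $B_i$ is then at most $\cL^{-2}$ in absolute value. So the proportion of
$q\in B_i$ with $\loc_qV_{i-1}=0$ is
$$
2^{-r_{i-1}}\sum_{x\in V_{i-1}}\Avg_{q\in B_i}\psi_x(\fq)
=2^{-r_{i-1}}+O(\cL^{-2}).
$$
Thus, up to $o(1)$ in norm, the distribution of $(r,r')$ is obtained from that
of $(r_0,r')$ by applying $M_2^n\otimes1$.

By Theorem \ref{smith} the distributions of $(r,r')$ form a tight family, and
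since $|r-r_0|\le n$ so do those of $(r_0,r')$. Let $\nu$ be a limit point of
the former. Passing to a subsequence, we get $\nu=(M_2^n\otimes1)\nu_n$ for
some probability measure $\nu_n$, and this holds for every $n$. The marginals
of $\nu$ are $\bE_2^{w(E,\fc)}$ and $\bE_2^{w(E',\fc)}$. Hence the first
marginal $\alpha_n$ of $\nu_n$ is supported on one parity, and
$m_2(\alpha_n)=3$ by Lemma \ref{mix}(1). Therefore
$$
\bigl\|\nu-\bE_2^{w(E,\fc)}\otimes\bE_2^{w(E',\fc)}\bigr\|
\le\sum_s\alpha_n(s)\,\Delta_2(M_2^n\delta_s).
$$
The right side tends to $0$ as $n\to\infty$, by Lemma \ref{mix}(2).
\end{proof}

\section{Rank densities}
\label{dens}

Call $(t,t')$ {\em generic} if
$\Gal(\Q(E_t[2],E_{t'}[2])/\Q)\cong S_3\times S_3$. The covering
$X(6)\to X(3)$ is geometrically connected with group $S_3$. So by the
quantitative Hilbert irreducibility theorem \cite[Chapter 13]{Se}, the number
$Z(H)$ of nongeneric pairs in $\cT(H)^2$ is $o(|\cT(H)|^2)$.

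\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $y\ge3$ and $\epsilon_0>0$, and let $\Sigma$ be the set given by Theorem
\ref{three} for $y$ and $\epsilon_0$. Given $H$, let $S$ be the union of
$\Sigma$ and the primes up to $3H^2$. If $t=t_1/t_2$ in lowest terms, the bad
primes of $E_t$ divide $3t_2(t_1-t_2)(t_1^2+t_1t_2+t_2^2)$. So $S$ contains the
bad primes of $E_t$ for every $t\in\cT(H)$.

\medskip\noindent
{\em Step 1: reduction to classes.}
The twist of $E_t^D$ by a squarefree integer $e$ is $E_t^d$, where $d$ is the
squarefree part of $De$. Let $\fc$ be $D$ times a random class on $S$; this is
the limiting distribution of the class of $d$. Since $D$ is positive and prime
to $\Sigma$, the restriction of $\fc$ to $\Sigma$ is again a random class,
independent of the other components. At a prime $\ell\mid D$, the class $\fc$
is unramified with probability $1/(\ell+1)$.

Let $\Pi_{t,\fc}$ be the distribution of
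$(\dim\Sel_2(E_t^d),\dim\Sel_3(E_t^d))$ on $\fc(\kappa X)$, with $\kappa$ as in
\eqref{scale}. Note that $\kappa$ depends only on the components of $\fc$
outside $\Sigma$. Then
$$
\Pi_{E_t^D,X}=\Exp_\fc\Pi_{t,\fc}+o(1)\qquad(X\to\infty).
$$
Write $w:=w(E_t,\fc)$ and $\Pi^w:=\bE_2^w\otimes\bE_3^w$. Changing the real
component of $\fc$ changes $w$, so $\Exp_\fc\Pi^w=\Pi$. Let $t$ be uniformly
distributed in $\cT(H)$, independently of $\fc$, and abbreviate
$\limsup_H\limsup_X$ by $\limsup$. It suffices to prove that
\begin{equation}
\label{goal}
\limsup\;\Exp_{t,\fc}\|\Pi_{t,\fc}-\Pi^w\|\le2\epsilon_0+O(1/y)
\end{equation}
with an absolute implied constant.

\medskip\noindent
{\em Step 2: the $3$-Selmer rank.}
Call $(t,\fc)$ {\em regular} if $\fc$ is ramified at every bad prime of $E_t$
outside $\Sigma$. The proportion of $t\in\cT(H)$ that reduce to a cusp modulo
$\ell$ is $O(1/\ell+1/H)$. So $(t,\fc)$ fails to be regular with probability
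\begin{equation}
\label{irreg}
\ll\sum_{y<\ell\le3H^2}\frac1\ell\Bigl(\frac1\ell+\frac1H\Bigr)
\ll\frac1y+\frac{\log H}{H}.
\end{equation}
Attach to $(t,\fc)$ the pattern $(\Lambda,\tau)$ in which $\Lambda$ consists of
the Kummer images of $E_t^d$ on $\Sigma_0$, and $\tau_\ell=t\bmod\ell$. If
$(t,\fc)$ is regular, Lemma \ref{kummer} gives
\begin{equation}
\label{same}
\Sel_3(E_t^d)=V_{L(\Lambda,\tau)}(d)\qquad\text{for every $d$ in $\fc$}.
\end{equation}
The set $\Sigma$ does not depend on $H$, so the distribution of $\tau$ tends to
the uniform one as $H\to\infty$. Let $\mu_{t,\fc}$ be the second marginal of
$\Pi_{t,\fc}$. We have $E_t^d(\Q)[3]=0$ unless $d=1$ or $-3$. So
\eqref{parity} gives $\|\mu_{t,\fc}-\bE_3^w\|=\Delta_3(\mu_{t,\fc})+o(1)$, and
Theorem \ref{three} yields
\begin{equation}
\label{marg}
\limsup\;\Exp_{t,\fc}\bigl(\one_{\mathrm{regular}}\cdot
\|\mu_{t,\fc}-\bE_3^w\|\bigr)\le\epsilon_0.
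\end{equation}

\medskip\noindent
{\em Step 3: independence.}
Fix $\fc$, integers $a,b\ge0$, and a pattern. Let $G$ be the set of
$t\in\cT(H)$ such that $(t,\fc)$ is regular and has this pattern. By
\eqref{same}, the function $g(d):=\one[\dim\Sel_3(E_t^d)=b]$ is the same for
all $t\in G$. Put
$$
Y_t(d):=\one[\dim\Sel_2(E_t^d)=a]-\bE_2^{w(E_t,\fc)}(a).
$$
With averages taken over $\fc(\kappa X)$, we have
$$
\Pi_{t,\fc}(a,b)-\bE_2^w(a)\,\mu_{t,\fc}(b)=\Avg(gY_t).
$$
Let $s_t$ be the sign of this number. By Cauchy--Schwarz,
$$
\Bigl(\sum_{t\in G}|\Avg(gY_t)|\Bigr)^2
\le\Avg\Bigl(\Bigl(\sum_{t\in G}s_tY_t\Bigr)^2\Bigr)
\le\sum_{t,t'\in G}|\Avg(Y_tY_{t'})|.
$$
Each term on the right is at most $1$, and by Proposition \ref{pair} the terms
with $(t,t')$ generic tend to $0$ as $X\to\infty$. So the limit superior in $X$
of $\sum_{t\in G}|\Avg(gY_t)|$ is at most $Z(H)^{1/2}=o(|\cT(H)|)$. The number
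of patterns is bounded independently of $H$ and $\fc$. Summing over patterns
and averaging over $\fc$, we obtain
\begin{equation}
\label{indep}
\limsup\;\Exp_{t,\fc}\bigl(\one_{\mathrm{regular}}\cdot
|\Pi_{t,\fc}(a,b)-\bE_2^w(a)\,\mu_{t,\fc}(b)|\bigr)=0.
\end{equation}

Finally, the norm of the difference of two probability measures is twice the
sum of its negative part. Hence for every $B$,
\begin{multline*}
\|\Pi_{t,\fc}-\Pi^w\|\le
2\sum_{a,b\le B}|\Pi_{t,\fc}(a,b)-\bE_2^w(a)\,\mu_{t,\fc}(b)|\\
+2\|\mu_{t,\fc}-\bE_3^w\|+2\sum_{\max(a,b)>B}\Pi^w(a,b).
\end{multline*}
Apply \eqref{irreg}, \eqref{marg} and \eqref{indep}, and then let $B\to\infty$.
This proves \eqref{goal}. Taking $y$ large and $\epsilon_0$ small completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
We may assume $\epsilon<1/2$. Apply Theorem \ref{thmA} with $\epsilon^3/2$ in
place of $\epsilon$, and take $H$ large. For all large $X$, the proportion of
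$t\in\cT(H)$ with $\|\Pi_{E_t^D,X}-\Pi\|\ge\epsilon$ is at most $\epsilon^2$.
Let $\beta(t)$ be the lower logarithmic density of the set of $X$ for which
this inequality holds. A sum of limits inferior is at most the limit inferior
of the sum, so the average of $\beta(t)$ over $\cT(H)$ is at most $\epsilon^2$.
Hence $\beta(t)\le\epsilon$ for at least $(1-\epsilon)|\cT(H)|$ values of $t$,
and for these $t$ the curve $E=E_t^D$ has the required property. The function
$t\mapsto j(E_t)$ has degree $12$, so letting $H$ grow gives infinitely many
$j$-invariants.
\end{proof}

\end{document}
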